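\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{\Large\bf
A three-term relation in the torus-equivariant \\[2mm]
quantum $K$-theory ring of flag manifolds of type $A$, \\[2mm]
and quantum double Grothendieck polynomials%
\footnote{Key words and phrases: quantum $K$-theory,
quantum double Grothendieck polynomials, Chevalley formula. \newline
2020 Mathematics Subject Classification: Primary 14N35; Secondary 14M15, 05E14.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ithm}{Theorem}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\be}{\mathbf{e}}
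\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\vpi}{\varpi}
\newcommand{\lng}{w_{\circ}}
\newcommand{\QK}{QK_{H}(Fl_{n+1})}
\newcommand{\bra}[1]{[\![#1]\!]}
\newcommand{\pat}[1]{\langle #1 \rangle}
\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\id}{id}

\begin{document}

\maketitle

\begin{abstract}
Maeno, Naito, and Sagaki proved that quantum double Grothendieck polynomials
represent the opposite Schubert classes in the torus-equivariant quantum
$K$-theory ring of the flag manifold $Fl_{n+1}$. We give a short proof of their
theorem. Along a suitable maximal chain in the Bruhat order, the Schubert classes
obey the same three-term recurrence as the factors of the top polynomial.
To see this, it suffices to write out four instances of the Chevalley formula for
fundamental weights, each of which moves only three entries of a permutation and
has at most four terms.
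\end{abstract}

\section{Introduction.} \label{sec:intro}

Let $G = SL_{n+1}(\BC)$, let $H \subset B$ be its subgroups of diagonal and of
upper triangular matrices, and put $Fl_{n+1} = G/B$ and $W = S_{n+1}$.
The representation ring $R(H)$ is generated by the characters
$\be^{\pm\eps_{j}}$, where $\eps_{1},\dots,\eps_{n+1}$ are the weights of $\BC^{n+1}$.
The equivariant quantum $K$-theory ring $(\QK,\star)$ of Givental \cite{Giv} and
Lee \cite{Lee} is a commutative algebra over
$R(H)\bra{Q} = R(H)\bra{Q_{1},\dots,Q_{n}}$ which reduces to $K_{H}(Fl_{n+1})$ at $Q=0$.
It is free as a module, and a basis is formed by the classes $\CO^{w}$, $w \in W$,
of the structure sheaves of the opposite Schubert varieties $\overline{B^{-}wB/B}$.
We write $\CU_{j}$ for the tautological bundle of rank $j$ on $Fl_{n+1}$,
and $[k]$ for $\{1,\dots,k\}$; throughout, $Q_{0} = Q_{n+1} := 0$.

For $0 \le l \le k \le n+1$, put
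\begin{equation} \label{eq:F}
F^{k}_{l} := \sum_{J \subset [k],\, |J| = l} \
\prod_{j \in J,\, j+1 \notin J} (1-Q_{j}) \prod_{j \in J} (1-x_{j}).
\end{equation}
In \cite{MaNS1}, Maeno, Naito, and Sagaki constructed an isomorphism of
$R(H)\bra{Q}$-algebras
\begin{equation} \label{eq:Psi}
\begin{split}
\Psi^{Q} : R(H)\bra{Q}[x_{1},\dots,x_{n+1}]/\CI^{Q} & \stackrel{\sim}{\longrightarrow} \QK, \\
(1-Q_{j})(1-x_{j}) & \longmapsto [\CU_{j}/\CU_{j-1}] \qquad (1 \le j \le n+1),
\end{split}
\end{equation}
where $\CI^{Q}$ is generated by the elements
$F^{n+1}_{l} - [\wedge^{l}\BC^{n+1}]$, $1 \le l \le n+1$.
We abbreviate $\Psi^{Q}(f \bmod \CI^{Q})$ to $\Psi^{Q}(f)$.

In the sequel \cite{MaNS2}, they showed that $\Psi^{Q}$ takes the quantum double
Grothendieck polynomials of Lenart and Maeno \cite[Section~8]{LM} to the Schubert classes.
Our aim is to give a simpler proof of this fact.
Set $y_{j} := 1-\be^{-\eps_{j}} \in R(H)$ for $1 \le j \le n+1$.
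The polynomial attached to the longest element $\lng \in W$ is
\begin{equation} \label{eq:top}
\FG^{Q}_{\lng}(x,y) := \prod_{k=1}^{n} P_{k}(1-y_{n+1-k}),
\qquad \text{where} \quad P_{k}(z) := \sum_{l=0}^{k} (-z)^{l} F^{k}_{l}.
\end{equation}

\begin{ithm}[{\cite[Theorem~1]{MaNS2}}] \label{ithm1}
In $\QK$, we have $\Psi^{Q}(\FG^{Q}_{\lng}(x,y)) = \CO^{\lng}$.
\end{ithm}

The original proof takes place in the $K$-group of the semi-infinite flag manifold,
and multiplies by the factors of \eqref{eq:top} one at a time. The $k$-th factor is
expanded into $2^{k}$ line bundle classes, the Chevalley formula for arbitrary weights
is applied to each of them, and all but one of the resulting paths in the quantum Bruhat
graph are cancelled by a sign-reversing involution. We keep the plan of treating one
factor at a time, but we never expand a factor. The $P_{k}$ are determined by a
three-term recurrence in $k$, and we check that certain Schubert classes satisfy the same
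recurrence (Proposition~\ref{prop:key}). For every $n$, this check is one and the same
computation with the six permutations of three letters.

For general $w \in W$, one sets
$\FG^{Q}_{w}(x,y) := \pi^{(y)}_{w\lng}\FG^{Q}_{\lng}(x,y)$, with the Demazure operators
$\pi^{(y)}$ recalled in Section~\ref{sec:all}.
The main theorem follows from Theorem~\ref{ithm1} by the argument proposed in
\cite[Section~8]{MNS} and carried out in \cite{MaNS2}, of which we include a brief version.

\begin{ithm}[{\cite[Theorem~2]{MaNS2}}] \label{ithm2}
For every $w \in W$, we have $\Psi^{Q}(\FG^{Q}_{w}(x,y)) = \CO^{w}$ in $\QK$.
\end{ithm}

Apart from the map \eqref{eq:Psi}, we quote two results on quantum $K$-theory,
on both of which \cite{MaNS2} also relies. One is the left action of $W$
(Theorem~\ref{thm:left}). The other is the Chevalley formula (Theorem~\ref{thm:chev}),
which we need only for the line bundles $\det \CU_{m}$. The semi-infinite flag manifold
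plays no role in our argument, although it does enter, through Kato's work \cite{Kat},
into the published proofs of that formula and of \eqref{eq:Psi}.

The recurrence for the $P_{k}$ is the familiar one of Toda type; see \cite[Section~2]{AHMOX}.
The case $r=1$ of Proposition~\ref{prop:key} is also known: it is a form of the quantum
$K$ Whitney relations of \cite{GMSXZZ}, and it corresponds to the formula for
$\CO^{s_{1} \cdots s_{k}}$ obtained in \cite{MaNS1} from the inverse Chevalley formula.
What we add is the observation that the relation persists along a chain reaching $\lng$,
together with its direct verification. The general Pieri rules found recently in
\cite{FGLX} and \cite{NNS} are not used.

\section{A three-term relation among Schubert classes.} \label{sec:rel}

\subsection{Line bundles and the left action of $W$.}

We use the simple reflections $s_{i} = (i,i+1)$, the simple roots
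$\alpha_{i} = \eps_{i}-\eps_{i+1}$, and the fundamental weights
$\vpi_{i} = \eps_{1}+\dots+\eps_{i}$, for $i \in [n]$; the group $W$ acts by
$w\eps_{j} = \eps_{w(j)}$. For $0 \le k \le n$, put
\begin{equation*}
D_{k} := [\det \CU_{k}] \in \QK,
\end{equation*}
so that $D_{0} = 1$. Being invertible modulo $(Q_{1},\dots,Q_{n})$,
each $D_{k}$ is invertible for the product $\star$.

Left multiplication on $G/B$ gives an action $w \mapsto w^{L}$ of $W$ on
$K_{H}(Fl_{n+1})$. It extends the action on $R(H)$, and it fixes the class of each
$G$-equivariant vector bundle. We let $w^{L}$ act coefficientwise on power series in $Q$.

\begin{thm}[{\cite[Section~8]{MNS}}] \label{thm:left}
Each $w^{L}$ is a ring automorphism of $\QK$. If $i \in [n]$ and $s_{i}w < w$, then
\begin{equation} \label{eq:left}
\CO^{w} - \be^{-\alpha_{i}} s_{i}^{L}(\CO^{w}) = (1-\be^{-\alpha_{i}})\,\CO^{s_{i}w}.
\end{equation}
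\end{thm}

\subsection{Statement of the relation.}

For $1 \le r \le n+1$ and $0 \le k \le n+1-r$, define $v_{r,k} \in W$ in one-line notation by
\begin{equation*}
v_{r,k} := [\,\underbrace{r+1,\dots,r+k}_{\text{increasing}},\ r,\
\underbrace{r+k+1,\dots,n+1}_{\text{increasing}},\
\underbrace{r-1,\dots,1}_{\text{decreasing}}\,].
\end{equation*}
As $k$ grows, the entry $r$ travels to the right, and we have
\begin{equation} \label{eq:ends}
v_{1,0} = e, \qquad v_{r,n+1-r} = v_{r+1,0} \quad (r \in [n]), \qquad v_{n+1,0} = \lng.
\end{equation}
For $n=3$, these permutations form the chain
$1234$, $2134$, $2314$, $2341$, $3241$, $3421$, $4321$.

\begin{prop} \label{prop:key}
Let $r \in [n]$ and $0 \le k \le n-r$. Then, in $\QK$,
\begin{equation} \label{eq:key}
D_{k} \star \bigl( \CO^{v_{r,k}} - \CO^{v_{r,k+1}} \bigr) =
\be^{-\eps_{r}} D_{k+1} \star \bigl( \CO^{v_{r,k}} - Q_{k}\CO^{v_{r,k-1}} \bigr),
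\end{equation}
where the term containing $Q_{k}$ is absent if $k=0$.
\end{prop}

We verify this in Section~\ref{sec:key}, using only the Chevalley formula.

\section{Proof of Theorem~\ref{ithm1}.} \label{sec:top}

\subsection{The relation satisfied by the polynomials $P_{k}$.}

\begin{lem} \label{lem:P}
Put $P_{-1} := 1$. For $0 \le k \le n-1$, we have
\begin{equation*}
(1-Q_{k})(P_{k}-P_{k+1}) = z\,(1-Q_{k+1})(1-x_{k+1})\,(P_{k}-Q_{k}P_{k-1}).
\end{equation*}
\end{lem}

\begin{proof}
By \eqref{eq:F}, $P_{k}$ is a sum over all $J \subset [k]$ of a term depending only on $J$.
Adjoining $k+1$ to $J$ multiplies this term by $-z(1-Q_{k+1})(1-x_{k+1})$,
and in addition divides it by $1-Q_{k}$ if $k \in J$.
The terms with $k \notin J$ add up to $P_{k-1}$, and the others to $P_{k}-P_{k-1}$. Hence
\begin{equation*}
P_{k+1}-P_{k} = -z(1-Q_{k+1})(1-x_{k+1})
\left( P_{k-1} + \frac{P_{k}-P_{k-1}}{1-Q_{k}} \right),
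\end{equation*}
which is the assertion.
\end{proof}

The next identity is a consequence of \cite[Proposition~5.2]{MaNS1}.
It can also be read off from Proposition~\ref{prop:key}, as we now show.

\begin{lem} \label{lem:D}
For $0 \le k \le n-1$, we have $D_{k} \star [\CU_{k+1}/\CU_{k}] = (1-Q_{k})D_{k+1}$.
\end{lem}

\begin{proof}
We may assume that $k \ge 1$. For $0 \le j \le n$, put
$\Lambda_{j}(z) := \sum_{l} (-z)^{l}[\wedge^{l}\CU_{j}]$.
The opposite Schubert variety of $v_{1,j}$ has codimension $j$, and it is the zero scheme of
the first coordinate $\CU_{j} \to \BC_{\eps_{1}}$. The Koszul resolution therefore gives
$\CO^{v_{1,j}} = \Lambda_{j}(\be^{-\eps_{1}})$. Thus \eqref{eq:key} for $r=1$ says that the polynomial
\begin{equation*}
D_{k} \star \bigl( \Lambda_{k}(z)-\Lambda_{k+1}(z) \bigr)
- z\,D_{k+1} \star \bigl( \Lambda_{k}(z)-Q_{k}\Lambda_{k-1}(z) \bigr)
\end{equation*}
vanishes at $z = \be^{-\eps_{1}}$. Its coefficients are $W$-invariant by
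Theorem~\ref{thm:left}, so it vanishes at the $n+1$ distinct elements $\be^{-\eps_{j}}$
of the domain $R(H)\bra{Q}$. Since its degree is at most $n$ and $\QK$ is free over this
domain, it is zero. The coefficient of $z$ gives the lemma.
\end{proof}

\subsection{Comparison of the two relations.}

Fix $r \in [n]$, and put $\CP_{r,k} := \Psi^{Q}(P_{k}(\be^{-\eps_{r}}))$.
In Lemma~\ref{lem:P}, set $z = \be^{-\eps_{r}}$, apply $\Psi^{Q}$, and multiply by $D_{k}$.
Using Lemma~\ref{lem:D} and cancelling the unit $1-Q_{k}$, we obtain
\begin{equation*}
D_{k} \star \bigl( \CP_{r,k}-\CP_{r,k+1} \bigr) =
\be^{-\eps_{r}} D_{k+1} \star \bigl( \CP_{r,k}-Q_{k}\CP_{r,k-1} \bigr)
\qquad (0 \le k \le n-1).
\end{equation*}
So the two sequences $\CP_{r,k} \star \CO^{v_{r,0}}$ and $\CO^{v_{r,k}}$ both satisfy the
recurrence \eqref{eq:key}, and they agree at $k=0$. Because $Q_{0}=0$ and the $D_{k}$ are
invertible, a solution of this recurrence is determined by its term with $k=0$. Hence
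\begin{equation} \label{eq:step}
\CO^{v_{r,k}} = \CP_{r,k} \star \CO^{v_{r,0}} \qquad (0 \le k \le n+1-r).
\end{equation}
By \eqref{eq:ends}, the case $k = n+1-r$ reads
$\CO^{v_{r+1,0}} = \CP_{r,n+1-r} \star \CO^{v_{r,0}}$.
Starting from $\CO^{e} = 1$ and letting $r$ run from $1$ to $n$, we arrive at
\begin{equation*}
\CO^{\lng} = \CP_{1,n} \star \CP_{2,n-1} \star \dots \star \CP_{n,1}
= \Psi^{Q}(\FG^{Q}_{\lng}(x,y)).
\end{equation*}
Theorem~\ref{ithm1} is proved. \qed

\section{Proof of Theorem~\ref{ithm2}.} \label{sec:all}

Let $W$ act on $R(H)\bra{Q}[x_{1},\dots,x_{n+1}]$ through $R(H)$, so that it permutes
the $y_{j}$ and fixes the $x_{j}$ and the $Q_{j}$. The Demazure operators on this ring are
\begin{equation} \label{eq:pi}
\pi^{(y)}_{i} := \id + \frac{1-y_{i}}{y_{i}-y_{i+1}}(\id-s_{i})
= \frac{1}{1-\be^{-\alpha_{i}}}\bigl( \id-\be^{-\alpha_{i}}s_{i} \bigr)
\qquad (i \in [n]),
\end{equation}
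and $\pi^{(y)}_{u} := \pi^{(y)}_{i_{1}} \cdots \pi^{(y)}_{i_{l}}$ for any reduced
expression $u = s_{i_{1}} \cdots s_{i_{l}}$.
We have $\Psi^{Q} \circ s_{i} = s_{i}^{L} \circ \Psi^{Q}$. Indeed, both sides are ring
homomorphisms, they agree on $R(H)\bra{Q}$, and they agree on each $x_{j}$ because
$\CU_{j}/\CU_{j-1}$ is $G$-equivariant.

We now use descending induction on the length of $w$, the case $w = \lng$ being
Theorem~\ref{ithm1}. If $w \ne \lng$, choose $i$ with $s_{i}w > w$.
Then $s_{i}w\lng < w\lng$, and so $\FG^{Q}_{w} = \pi^{(y)}_{i}\FG^{Q}_{s_{i}w}$.
From \eqref{eq:pi}, the induction hypothesis, and \eqref{eq:left}, we get
\begin{equation*}
(1-\be^{-\alpha_{i}})\,\Psi^{Q}(\FG^{Q}_{w})
= \CO^{s_{i}w} - \be^{-\alpha_{i}} s_{i}^{L}(\CO^{s_{i}w})
= (1-\be^{-\alpha_{i}})\,\CO^{w}.
\end{equation*}
The factor $1-\be^{-\alpha_{i}}$ can be cancelled, since $\QK$ is free over the domain
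$R(H)\bra{Q}$. Theorem~\ref{ithm2} follows. \qed

\section{Proof of Proposition~\ref{prop:key}.} \label{sec:key}

\subsection{The Chevalley formula for fundamental weights.}

The quantum Bruhat graph has vertex set $W$. For $i<j$, it has an edge labeled $(i,j)$
from $w$ to the permutation obtained by exchanging the entries $w(i)$ and $w(j)$
in exactly the following two cases:
\begin{itemize}
\item[(B)] $w(i) < w(j)$, and no $w(l)$ with $i<l<j$ lies between these two values;
\item[(Q)] $w(i) > w(j)$, and every $w(l)$ with $i<l<j$ lies between these two values.
\end{itemize}
The edge has weight $1$ in case (B), and weight $Q_{i}Q_{i+1} \cdots Q_{j-1}$ in case (Q).
For a directed path $\bp$, we write $\ell(\bp)$ for the number of its edges,
$Q(\bp)$ for the product of their weights, and $\ed(\bp)$ for its last vertex.

\begin{thm}[{\cite[Section~6]{LNS}; see also \cite{NOS}}] \label{thm:chev}
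For $m \in [n]$ and $w \in W$, we have
\begin{equation} \label{eq:chev}
D_{m} \star \CO^{w} = \be^{w\vpi_{m}} \sum_{\bp} (-1)^{\ell(\bp)}\, Q(\bp)\, \CO^{\ed(\bp)},
\end{equation}
where $\bp$ runs over the directed paths starting at $w$ whose labels form
a (possibly empty) subsequence of
\begin{equation} \label{eq:list}
(1,n+1),(1,n),\dots,(1,m+1),\ \ \dots,\ \ (m,n+1),(m,n),\dots,(m,m+1).
\end{equation}
\end{thm}

In \cite{LNS}, the formula is written for the divisor class
$\CO^{s_{m}} = 1-\be^{-\vpi_{m}}D_{m}$. Up to the signs of the roots, \eqref{eq:list} is a
reduced $(-\vpi_{m})$-chain (see \cite[Section~6.2]{LNS}), and all paths carry the same
factor $\be^{w\vpi_{m}}$ because $\vpi_{m}$ is minuscule.

We will exclude labels by means of a single observation.
\begin{itemize}
\item[$(\ast)$] \emph{Let $i<l<j$. If $w(i) < w(l)$ and $w(j)$ does not lie between
$w(i)$ and $w(l)$, then no edge labeled $(i,j)$ starts at $w$.}
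\end{itemize}
Indeed, either $w(i)<w(l)<w(j)$, contrary to (B), or $w(j)<w(i)<w(l)$, contrary to (Q).

\subsection{Four products.}

Suppose first that $k=0$. Since $v_{r,0}$ begins with $r,r+1$, observation $(\ast)$ excludes
the labels $(1,j)$ with $j>2$. Hence
$D_{1} \star \CO^{v_{r,0}} = \be^{\eps_{r}}(\CO^{v_{r,0}}-\CO^{v_{r,1}})$,
which is \eqref{eq:key}.

Now let $k \ge 1$. Put $a := r$, $b := r+k$, and $c := r+k+1$, so that $a<b<c \le n+1$.
For a rearrangement $a'b'c'$ of $abc$, we write
\begin{equation*}
\pat{a'b'c'} := [\,a+1,\dots,b-1,\ \ a',b',c',\ \ c+1,\dots,n+1,\ \ a-1,\dots,1\,].
\end{equation*}
The three letters occupy the positions $k$, $k+1$, $k+2$, and every later entry lies
outside the interval from $a$ to $c$. We have
\begin{equation*}
v_{r,k-1} = \pat{abc}, \qquad v_{r,k} = \pat{bac}, \qquad v_{r,k+1} = \pat{bca}.
\end{equation*}
Thus we need \eqref{eq:chev} for the four pairs
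\begin{equation*}
(m,w) = (k,\pat{bac}), \quad (k,\pat{bca}), \quad (k+1,\pat{bac}), \quad (k+1,\pat{abc}).
\end{equation*}
Let us go through the labels $(i,j)$ of \eqref{eq:list} in order, for all four pairs at once.
\begin{enumerate}
\item Let $i<k$. The value $w(i)+1$ stands at a position $l$ with $i<l \le m$
(for $i=k-1$, this value is $b$). By $(\ast)$, no edge with such a label leaves $w$.

\item Let $i=k$ and $j>k+2$. The value $c$ stands at a position $l \in \{k+1,k+2\}$.
Again by $(\ast)$, no edge with such a label leaves $w$.

\item The label $(k,k+2)$ gives the edge $\pat{bac} \to \pat{cab}$, of weight $1$.
By $(\ast)$ with $l=k+1$, it gives no edge from $\pat{bca}$ or $\pat{abc}$.

\item If $m=k+1$, then the labels $(k+1,j)$ with $j>k+2$ come next.
At this point a path is at $\pat{bac}$, $\pat{cab}$, or $\pat{abc}$,
and $(\ast)$ with $l=k+2$ excludes these labels.

\item The last label $(m,m+1)$ gives an edge from every vertex.
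Its weight is $Q_{m}$ if the two entries being exchanged are in decreasing order,
and $1$ otherwise.
\end{enumerate}
So only $(k,k+2)$ and $(m,m+1)$ can occur in a path.
Put $\mu := \eps_{r+1}+\dots+\eps_{r+k}$; then $w\vpi_{m} = \mu$ for the first two pairs,
and $w\vpi_{m} = \mu+\eps_{r}$ for the last two. Formula \eqref{eq:chev} becomes
\begin{align*}
\be^{-\mu} D_{k} \star \CO^{\pat{bac}}
 & = \CO^{\pat{bac}}-\CO^{\pat{cab}} - Q_{k}\bigl( \CO^{\pat{abc}}-\CO^{\pat{acb}} \bigr), \\
\be^{-\mu} D_{k} \star \CO^{\pat{bca}}
 & = \CO^{\pat{bca}}-\CO^{\pat{cba}}, \\
\be^{-\mu-\eps_{r}} D_{k+1} \star \CO^{\pat{bac}}
 & = \CO^{\pat{bac}}-\CO^{\pat{cab}} - \bigl( \CO^{\pat{bca}}-\CO^{\pat{cba}} \bigr), \\
\be^{-\mu-\eps_{r}} D_{k+1} \star \CO^{\pat{abc}}
 & = \CO^{\pat{abc}}-\CO^{\pat{acb}}.
\end{align*}
The first line minus the second is equal to the third line minus $Q_{k}$ times the fourth.
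Multiplying this equality by $\be^{\mu}$ gives \eqref{eq:key}, and
Proposition~\ref{prop:key} is proved. \qed

\end{document}
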